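\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\rin}{\varrho_{\rm in}}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}

\title[Prodi--Serrin criteria for the Landau equation]{An elementary proof of the Prodi--Serrin criteria for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

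\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alonso, Bagland, Desvillettes and Lods on the propagation and appearance of $L^p$-norms for the spatially homogeneous Landau equation under Prodi--Serrin conditions. The proof covers every dimension $d\ge3$ and every $\g\in[-d,0)$. It uses neither the Hardy--Littlewood--Sobolev inequality nor any Sobolev embedding. Its main tool is a single inequality, obtained by integrating along segments. It requires a smaller velocity weight, and in the Coulomb case it gives a better rate of appearance with no extra moment assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau equation with soft potentials}
Let $d\ge3$ and $-d\le\g<0$. We consider nonnegative solutions $f=f(t,v)$ on $[0,T]\times\R^d$ of
\begin{equation}\label{eq:Landau}
\partial_tf=\nabla\cdot\int_{\R^d}a(v-v_*)\big(f_*\nabla f-f\,(\nabla f)_*\big)\dd v_*,\qquad f(0)=\fin,
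\end{equation}
where $a(z)=|z|^\g\big(|z|^2\,\mathrm{Id}-z\otimes z\big)$ and a star denotes evaluation at $v_*$. The value $\g=-d$ corresponds to Coulomb interactions. Alonso, Bagland, Desvillettes and Lods \cite{ABDL} showed that a scale-critical bound in $L^r_t(L^q_v)$ forces $L^p$-norms to propagate and to appear. Our purpose is to prove this by simpler means.

\subsection{Notations}
We write $\la v=(1+|v|^2)^{1/2}$, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent, and $B(v,s)$ for the ball of centre $v$ and radius $s$. Integrals with no stated domain are over $\R^d$. The moments and the entropy are $m_\nu(f)=\int\la v^\nu f$ and $H(f)=\int f\log f$, and we set $\rin=\int\fin$, $\Ein=\int|v|^2\fin$. Let
\[
b=\nabla\cdot a=-(d-1)|z|^\g z,\qquad
c=-\nabla\cdot b=\begin{cases}(d-1)(d+\g)|z|^\g&\text{if }\g>-d,\\ c_d\,\delta_0&\text{if }\g=-d,\end{cases}
\]
where $c_d=(d-1)|\mathbb S^{d-1}|$. With $\cA[f]=a*f$, $\bb[f]=b*f$ and $\cc[f]=c*f$, equation \eqref{eq:Landau} becomes
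\begin{equation}\label{eq:nondiv}
\partial_tf=\nabla\cdot\big(\cA[f]\nabla f-\bb[f]f\big)=\cA[f]:\nabla^2f+\cc[f]f .
\end{equation}
The diffusion matrix satisfies $\cA[f]\ge K_0\la v^\g\,\mathrm{Id}$, where $K_0>0$ is explicit in terms of $d,\g,\rin,\Ein$ and $H(\fin)$ (Lemma \ref{lem:coer}). The letter $C$ stands for constants that depend only on $d$, $\g$ and the exponents $p,r,\nu$. All of them can be computed from the proofs.

\subsection{Known results}
Silvestre \cite{Sil} proved that solutions are bounded as long as a suitable weighted $L^q$-norm stays bounded in time. Gualdani and Guillen \cite{GG} used the theory of $A_p$ weights to control the reaction term $\cc[f]f$ by the diffusion, through what they called an $\e$-Poincar\'e inequality. In \cite{ABDL}, an inequality of this type is derived from the Hardy--Littlewood--Sobolev and fractional Sobolev inequalities, and it leads to the whole scale of criteria with $r<\infty$. A version for $\g\ge-2$, with Lorentz spaces at $\g=-2$, is given in \cite{ABL}. For $d=3$ and $\g=-3$, subcritical criteria without weights are obtained in \cite{GL}, and an $\e$-Poincar\'e inequality with a better weight is deduced in \cite{GGL} from the Caffarelli--Kohn--Nirenberg inequality.

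In dimension three, Guillen and Silvestre \cite{GS} have ruled out blow-up by showing that the Fisher information decreases. Unconditional smoothing estimates for Coulomb interactions have followed \cite{DGGL,Xu}. These results are deeper than the criteria of \cite{ABDL} but do not cover their full range, and we do not use them.

\subsection{Main results}
We work under the single hypothesis
\begin{equation}\label{eq:PS}
\la\cdot^kf\in L^r\big([0,T];L^q(\R^d)\big),\qquad \frac2r+\frac dq=2+d+\g,\qquad k=|\g|\Big(1-\frac1r\Big),
\end{equation}
where $1\le r<\infty$ and $1\le q\le\infty$. To state the constants, we put
\[
N(t)=\|\la\cdot^kf(t)\|_q,\qquad
\Lambda(t)=\begin{cases}N(t)&\text{if }r=1,\\ K_0^{1-r}\big(K_0+\rin+N(t)\big)^r&\text{if }r>1,\end{cases}\qquad
\Theta=\int_0^T\Lambda\dd t<\infty .
\]
Solutions are understood in the sense of Definition \ref{def:sol}. We begin with the Coulomb case.

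\begin{theo}[Coulomb interactions]\label{theo:Coul}
Let $\g=-d$, let $f$ be a solution satisfying \eqref{eq:PS}, and let $1<p<\infty$. The following hold for all $t\in(0,T]$.
\begin{enumerate}
\item[(a)] \textbf{Propagation.} If $\fin\in L^p(\R^d)$, then $\|f(t)\|_p\le e^{C\Theta}\|\fin\|_p$.
\item[(b)] \textbf{Appearance.} With no further assumption on $\fin$,
\[
\|f(t)\|_p\le Ce^{C\Theta}\rin^{1/p}\;t^{-(1-\frac1p)} .
\]
\end{enumerate}
\end{theo}

\begin{theo}[Soft potentials]\label{theo:soft}
Let $-d<\g<0$, let $f$ be a solution satisfying \eqref{eq:PS}, and let $1<p<\infty$. If $r=1$, assume also that $p<\frac d{d+\g}$. The following hold for all $t\in(0,T]$.
\begin{enumerate}
\item[(a)] \textbf{Propagation.} If $\fin\in L^p(\R^d)$, then $\|f(t)\|_p\le e^{C\Theta}\|\fin\|_p$.
\item[(b)] \textbf{Appearance.} If $m_\nu(\fin)<\infty$ for $\nu=\frac{|\g|d}2\big(1-\frac1p\big)$, then
\[
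\|f(t)\|_p\le Ce^{C\Theta}\,m\,(\theta t)^{-\frac d2(1-\frac1p)},
\]
where $\theta=\min(K_0,1/T)$ and $m=m_\nu(\fin)\exp\big(C\int_0^T(\rin+\Ein+N)\dd\tau\big)$.
\end{enumerate}
\end{theo}

\begin{rmq}
These statements contain Theorems 1.2 and 1.4 of \cite{ABDL}. For $r=1$, condition \eqref{eq:PS} is their unweighted condition $f\in L^1_t(L^{d/(d+\g)}_v)$. For $r>1$ they assume \eqref{eq:PS} with the larger weight $\la v^{|\g|}$. In the Coulomb case they assume a moment of order $\frac{d^2}2(1-\frac1p)$ and obtain the rate $t^{-\frac d2(1-\frac1p)}$, which follows from ours because $t^{-1}\le T^{\frac d2-1}t^{-\frac d2}$. For $r>1$, our constant in Theorem \ref{theo:Coul}(a) involves $K_0$. So does theirs \cite[Corollary 2.7]{ABDL}, although their Theorem 1.2(a) does not list it.
\end{rmq}

Our main tool is the following inequality.

\begin{prop}[Segment inequality]\label{prop:key}
Let $1<r<\infty$ and $\alpha=2-\frac2r$. Let $U\ge0$ satisfy
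\begin{equation}\label{eq:balls}
\int_{B(v,s)}U\le M s^{d-\alpha}\qquad\text{for all }v\in\R^d,\ 0<s\le1 .
\end{equation}
For $0<\delta\le1$, set $\ell(v)=\delta\la v^{\g/2}$. There is $C_0=C_0(d,\g,r)$ such that, for all $\phi\in H^1_{\rm loc}(\R^d)$,
\begin{equation}\label{eq:key}
\int\ell^\alpha\,U\phi^2\le C_0M\int\big(\phi^2+\ell^2|\nabla\phi|^2\big).
\end{equation}
In particular, for $k=|\g|(1-\frac1r)$ and every $\e>0$,
\begin{equation}\label{eq:eps}
\int\la v^{-k}U\phi^2\le\e\int\la v^\g|\nabla\phi|^2+\e^{1-r}(\e+C_0M)^r\int\phi^2 .
\end{equation}
\end{prop}

\subsection{Comparison with earlier proofs}
As in \cite{GG,ABDL}, we start from the $L^p$ energy inequality and absorb the reaction term in the dissipation. In \cite{ABDL} this step uses the Hardy--Littlewood--Sobolev inequality, the embedding of $\dot H^s$, and interpolation between $L^2$ and $\dot H^1$. Appearance then requires the embedding of $\dot H^1$, a weighted interpolation, a nonlinear differential inequality, and a theorem on the growth of moments taken from three-dimensional works such as \cite{CDH}. Three observations let us do without all of these.
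\begin{enumerate}
\item By Proposition \ref{prop:key}, only the averages of $\cc[f]$ over balls matter. Averaging removes the singularity of the kernel, so H\"older's inequality is enough. The degenerate weight is never differentiated, since it only fixes the length $\ell$ of the segments. A second choice of $U$ in the same proposition gives the appearance of $L^p$-norms.
\item A term that can be absorbed once can be absorbed twice, and it then turns into a damping term. In the Coulomb case this damping is $\int f^{p+1}$, which gives appearance at once.
\item When $r=1$ and $\g>-d$, the symmetry of the kernel reduces the reaction term to the region $f_*\le f$, where H\"older's inequality is again enough.
\end{enumerate}
The facts about solutions that we need are all proved in Appendix \ref{app}.

Several ingredients have classical sources. For constant $\ell$, Proposition \ref{prop:key} is the sufficiency part of a criterion of Maz'ya \cite[\S1.4]{Maz} (see also \cite{MV}), and its proof is in the spirit of Stummel's estimate \cite{Stu}. For $d=3$ and $\g=-3$, the weight in \eqref{eq:PS} is the one used in \cite{GGL}. The rate in Theorem \ref{theo:Coul}(b) was found in \cite{CGG} for the equation $\partial_tf=\nabla\cdot(\cA[f]\nabla f)$, also from a damping term $\int f^{p+1}$. There the damping comes from an inequality of Gressman, Krieger and Strain. Section \ref{sec:one} splits a kernel at a radius depending on the point, as in Hedberg \cite{Hed}, and Section \ref{sec:app} follows the scheme of Nash \cite{Nash}.

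\subsection{About the class of solutions}
\begin{defi}\label{def:sol}
Let $\fin\ge0$ have finite mass $\rin>0$, finite energy and finite entropy. A function $f\ge0$ is a \emph{solution} of \eqref{eq:Landau} if:
\begin{enumerate}
\item $f(t)$ has mass $\rin$, energy $\Ein$ and entropy at most $H(\fin)$ for all $t\in[0,T]$;
\item $f\in C([0,T];H^1)\cap L^2([0,T];H^2_{\rm loc})$ and $\la v^{\g/2}\nabla\sqrt f\in L^2([0,T]\times\R^d)$;
\item for all $\psi\in C^2_c(\R^d)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int f(t)\psi-\int\fin\psi=\int_0^t\!\!\int f\,\cL\psi,\qquad \cL\psi:=\cA[f]:\nabla^2\psi+2\,\bb[f]\cdot\nabla\psi .
\end{equation}
\end{enumerate}
\end{defi}

This class contains the one in \cite[Definition 1.15]{ABDL}. Indeed, solutions there are continuous in $\dot H^1$, hence also in $L^2$ because the mass bounds their Fourier transform. Their weak formulation is \eqref{eq:weak} symmetrized in $(v,v_*)$, and the remaining requirements are part of their definition.

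\subsection{Organization of the paper}
Section \ref{sec:Coul} sets up the energy inequality and proves Proposition \ref{prop:key} and Theorem \ref{theo:Coul}. Section \ref{sec:soft} proves Theorem \ref{theo:soft}, and Section \ref{sec:comm} comments on the range of the results. Appendix \ref{app} deals with coercivity, moments and the justification of the energy inequality.

\section{The criterion for Coulomb interactions}\label{sec:Coul}

The first two subsections are valid for every $\g\in[-d,0)$.

\subsection{Evolution of $L^p$-norms}
Fix $p\in(1,\infty)$. Multiplying \eqref{eq:nondiv} by $pf^{p-1}$ gives, formally,
\[
\frac{\mathrm d}{\mathrm dt}\int f^p+\frac{4(p-1)}p\int\cA[f]\nabla f^{p/2}\cdot\nabla f^{p/2}=(p-1)\int\cc[f]f^p .
\]
For $p>2$ we do not yet know that $f(t)\in L^p$, so we truncate the power. Given $n\ge1$, let
\[
\Phi(x)=\begin{cases}x^{p/2}&\text{if }p\le2,\\ \min(x^{p/2},nx)&\text{if }p>2,\end{cases}
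\qquad\beta(x)=(p-1)\,x\int_0^x\frac{\Phi(y)^2}{y^2}\dd y .
\]
A reader who only wants a priori estimates may take $\Phi(x)=x^{p/2}$ and $\beta(x)=x^p$ throughout. We have
\begin{equation}\label{eq:Phi}
\Phi(x)^2\le x^p,\qquad\Big(\frac yx\Big)^p\le\frac{\Phi(y)^2}{\Phi(x)^2}\le\Big(\frac yx\Big)^{\min(p,2)}\quad\text{for }0<y\le x .
\end{equation}
It follows that $\Phi^2\le\beta\le p\,\Phi^2$. Moreover $\beta(x)$ increases to $x^p$ as $n\to\infty$. Put $\phi=\Phi(f)$, $K=2K_0/p'$ and
\[
Y(t)=\int\beta(f),\qquad D(t)=\int\la v^\g|\nabla\phi|^2,\qquad\cR(t)=(p-1)\int\cc[f]\phi^2 .
\]
The formal identity and the coercivity of $\cA[f]$ then take the following form, justified in Appendix \ref{app}.

\begin{lem}\label{lem:energy}
Let $f$ be a solution satisfying \eqref{eq:PS}. Then $Y$ is bounded and $D$ is integrable on $[0,T]$. If $\cR$ is integrable, then $Y$ is absolutely continuous and
\begin{equation}\label{eq:energy}
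Y'+2KD\le\cR .
\end{equation}
\end{lem}

The next lemma reduces both theorems to estimates at a fixed time. From now on, constants do not depend on $n$ unless this is indicated.

\begin{lem}\label{lem:red}
Let $f$ be a solution satisfying \eqref{eq:PS}, and assume that for almost every $t$
\begin{equation}\label{eq:R}
\cR\le KD+C\Lambda\|\phi\|_2^2 .
\end{equation}
Then $\|f(t)\|_p\le e^{C\Theta}\|\fin\|_p$ on $[0,T]$. Let $X$ denote either $KD$ or $\cR$, and assume in addition that, for some constants $\sigma,Q>0$ and almost every $t$,
\begin{equation}\label{eq:X}
p(\sigma+1)\|\phi\|_2^2\le tX+Qt^{-\sigma}.
\end{equation}
Then $\|f(t)\|_p^p\le Qe^{C\Theta}t^{-\sigma}$ on $(0,T]$.
\end{lem}

\begin{proof}
Recall that $\|\phi\|_2^2\le Y\le p\|\phi\|_2^2$. By \eqref{eq:R}, $\cR$ is integrable. Adding \eqref{eq:R} once, or twice, to \eqref{eq:energy} gives
\[
Y'+X\le C\Lambda Y
\]
for either choice of $X$. By Gr\"onwall's lemma, $Y(t)\le e^{C\Theta}Y(0)$. Under \eqref{eq:X}, the function $Z=t^{\sigma+1}Y$ satisfies $Z(0)=0$ and $Z'\le C\Lambda Z+Q$, so $Z(t)\le Qte^{C\Theta}$. We conclude by letting $n\to\infty$.
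\end{proof}

\subsection{Proof of the segment inequality}
\begin{proof}[Proof of Proposition \ref{prop:key}]
We have $\ell\le1$, and $\ell(v)\le L\ell(u)$ whenever $|u-v|\le1$, with $L=2^{|\g|/2}$. Set $G=|\nabla\phi|+|\phi|/\ell$ and $B=B(0,1)$. An absolutely continuous function $h$ on $[0,l]$ satisfies $|h(0)|\le\int_0^l(|h'|+|h|/l)\dd s$. We apply this to $h(s)=\phi(v+sy)$ and use the Cauchy--Schwarz inequality. For each $y\in B$ and almost every $v$, we get
\[
\phi(v)^2\le L^2\Big(\int_0^{\ell(v)}G(v+sy)\dd s\Big)^2\le L^2r\,\ell(v)^{\frac1r}\int_0^{\ell(v)}s^{1-\frac1r}G(v+sy)^2\dd s .
\]
Multiply by $\ell(v)^\alpha U(v)$, integrate in $v$ and $y$, and change the variable $v$ to $u=v+sy$:
\[
|B|\int\ell^\alpha U\phi^2\le L^4r\int G(u)^2\ell(u)^{2-\frac1r}\int_0^{\min(1,L\ell(u))}s^{1-\frac1r}\int_BU(u-sy)\dd y\dd s\dd u .
\]
By \eqref{eq:balls}, the integral in $y$ is at most $Ms^{\frac2r-2}$. The right-hand side is therefore at most $L^5r^2M\int\ell^2G^2$, which proves \eqref{eq:key} with $C_0=2L^5r^2/|B|$. To obtain \eqref{eq:eps}, divide by $\delta^\alpha$ and choose $\delta^{2/r}=\e/(\e+C_0M)$.
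\end{proof}

\subsection{Propagation and appearance of $L^p$-norms}
\begin{proof}[Proof of Theorem \ref{theo:Coul}]
Here $\cR=(p-1)c_d\int f\phi^2$. If $r=1$, then $N=\|f\|_\infty$ and \eqref{eq:R} is immediate. If $r>1$, then $\alpha=d/q$, and by H\"older's inequality $U=\la v^kf$ satisfies \eqref{eq:balls} with $M=CN$. Hence \eqref{eq:R} follows from \eqref{eq:eps} with $\e=K/((p-1)c_d)$.

Next, separating the regions $f\le\lambda$ and $f>\lambda$, we find
\[
\|\phi\|_2^2\le\lambda^{p-1}\rin+\frac1\lambda\int f\phi^2 .
\]
For $\lambda=p^2/((p-1)c_d\,t)$, this is \eqref{eq:X} with $X=\cR$, $\sigma=p-1$ and $Q=C\rin$. Lemma \ref{lem:red} gives (a) and (b).
\end{proof}

\section{The criterion for soft potentials $-d<\g<0$}\label{sec:soft}

We now prove Theorem \ref{theo:soft}. By Lemma \ref{lem:red}, it suffices to check \eqref{eq:R} and \eqref{eq:X} at each time for which $N$ and $D$ are finite.

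\subsection{The reaction term for $r>1$}
Let $U=\la v^k\cc[f]$ and $0<s\le1$. Distinguishing $|z|\le2s$ from $|z|>2s$, we see that
\[
\int_{B(z,s)}|x|^\g\dd x\le Cs^d(s+|z|)^\g .
\]
Since $k\le|\g|$, we also have $\la v^k\le C\big(\la{v_*}^k+|v-v_*|^{|\g|}\big)$. H\"older's inequality then gives
\[
\int_{B(v,s)}U\le Cs^d\int\la v^k(s+|v-v_*|)^\g f_*\dd v_*\le Cs^d\Big(N\,\big\|(s+|\cdot|)^\g\big\|_{q'}+\rin\Big).
\]
The relation in \eqref{eq:PS} says that $\g+d/q'=-\alpha<0$, so the last norm is finite and equals $Cs^{-\alpha}$. Thus \eqref{eq:balls} holds with $M=C(N+\rin)$, and \eqref{eq:R} follows from \eqref{eq:eps} with $\e=K/(p-1)$.

\subsection{The reaction term for $r=1$}\label{sec:one}
Now $q=\frac d{d+\g}$, $p<q$ and $N=\|f\|_q$. By \eqref{eq:Phi}, $f_*\phi^2\le f\phi_*^2$ wherever $f\le f_*$. Exchanging $v$ and $v_*$ in that region, we get
\[
\cR\le C\int\phi^2J,\qquad J(v):=\int_{\{f_*\le f(v)\}}|v-v_*|^\g f_*\dd v_* .
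\]
Fix $v$ with $f(v)>0$ and split $J(v)$ at $|v-v_*|=R$. In the inner part we use $f_*\le f$. In the outer part we use $f_*\le f\,(\phi_*/\phi)^{2/p}$, which also comes from \eqref{eq:Phi}, and then H\"older's inequality. Since $p<q$, the kernel lies in $L^{p'}$ away from the origin, and
\[
J(v)\le Cf(v)\,R^{d/q}\bigg[1+\Big(\frac{\|\phi\|_2^2}{R^d\phi(v)^2}\Big)^{1/p}\bigg].
\]
Choosing $R^d=\|\phi\|_2^2/\phi(v)^2$, we conclude that
\[
\cR\le C\|\phi\|_2^{2/q}\int f\,\phi^{2/q'}\le C\|f\|_q\|\phi\|_2^2 .
\]
This gives \eqref{eq:R} and completes the proof of part (a).

\subsection{Appearance of $L^p$-norms}\label{sec:app}
By Lemma \ref{lem:mom}, $m_\nu(f(t))\le m$ on $[0,T]$. We apply Proposition \ref{prop:key} again, this time with $\alpha=1$ and
\[
U=\big(\la v^\nu f/m\big)^{1/d}.
\]
Since $\|U\|_d\le1$, condition \eqref{eq:balls} holds with $M$ depending only on $d$. So there is $C_1=C_1(d,\g)$ such that, for all $\delta\in(0,1]$,
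\[
\int\ell\,U\phi^2\le C_1\big(\|\phi\|_2^2+\delta^2D\big).
\]
The region $\ell U\ge2C_1$ therefore contributes at most $\frac12(\|\phi\|_2^2+\delta^2D)$ to $\|\phi\|_2^2$. On its complement, the relation $p\nu=\frac{|\g|d}2(p-1)$ gives
\[
\phi^2\le f^p=(m\delta^{-d})^{p-1}(\ell U)^{d(p-1)}\la v^\nu f\le C(m\delta^{-d})^{p-1}\la v^\nu f .
\]
We add the two contributions and recall that $\|\phi\|_2$ is finite. With $\sigma=\frac d2(p-1)$, the result is
\[
\|\phi\|_2^2\le\delta^2D+Cm^p\delta^{-2\sigma}.
\]
For $\delta^2=t\min\big(\frac K{p(\sigma+1)},\frac1T\big)$, this yields \eqref{eq:X} with $X=KD$ and $Q=Cm^p\theta^{-\sigma}$. Part (b) follows, and Theorem \ref{theo:soft} is proved. \qed

\section{Further comments}\label{sec:comm}

\subsection{About moderately soft potentials}
For $-2<\g<0$, the exponents $q=1$ and $r=\frac2{2+\g}$ are admissible in \eqref{eq:PS}. They give $k=\g^2/2<2$, so that $N\le\rin+\Ein$. Theorem \ref{theo:soft} therefore applies to every solution and every $p\in(1,\infty)$. Unconditional $L^p$ bounds are well known in this range \cite{ALL,ABL}. In \cite[Section 5.1]{ABDL} the criterion is verified by means of the entropy dissipation, whereas here the conservation laws suffice.

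\subsection{About the limits of the argument}
The constant $C_0$ blows up as $r\to\infty$. Like the two theorems of \cite{ABDL} that they contain, our results exclude this endpoint. We do not revisit the small-norm result for $r=\infty$ or the application to uniqueness given in that paper.

\appendix
\section{Basic properties of solutions}\label{app}

Throughout, $f$ is a solution satisfying \eqref{eq:PS}. The first lemma is classical \cite{DV,ALL,Sil}. Our proof is the usual one, with a tube in place of a cone.

\begin{lem}\label{lem:coer}
There is $K_0>0$, depending only on $d,\g,\rin,\Ein$ and $H(\fin)$, such that $\cA[f(t)](v)\ge K_0\la v^\g\,\mathrm{Id}$.
\end{lem}

\begin{proof}
If $R^2=2\Ein/\rin$, the ball $B(0,R)$ carries mass at least $\rin/2$. Let $S$ be a measurable set and $\lambda>0$. The inequality $xy\le x\log x+e^y$, with $x=f$ and $y=\lambda\mathbf 1_S-|v|^2$, gives
\[
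\lambda\int_Sf\le H(\fin)+\Ein+\pi^{d/2}+e^\lambda|S| .
\]
For $\lambda=4(|H(\fin)|+\Ein+\pi^{d/2}+1)/\rin$, every set of measure at most $e^{-\lambda}$ thus carries mass at most $\rin/4$. Define $w>0$ by $2R(2w)^{d-1}=e^{-\lambda}$. Given $v$ and a unit vector $\xi$, the points of $B(0,R)$ within distance $w$ of the line $v+\R\xi$ form such a set. The rest of the ball carries mass at least $\rin/4$, and there $|v-v_*|\le(1+R)\la v$. Hence
\[
\cA[f](v)\xi\cdot\xi=\int|v-v_*|^\g\operatorname{dist}(v_*,v+\R\xi)^2f_*\dd v_*\ge\tfrac14\rin w^2(1+R)^\g\la v^\g .\qedhere
\]
\end{proof}

We also need two upper bounds. The kernels $a,b,c$ are finite measures on the unit ball, and outside it they are bounded by $C|z|^2$, $C|z|$ and $C$ respectively. Since $f$ has finite energy and is bounded in $L^1\cap L^2$,
\begin{equation}\label{eq:coef}
\la v^{-2}|\cA[f]|+\la v^{-1}|\bb[f]|+\cc[f]\quad\text{is bounded in }L^2+L^\infty,\text{ uniformly in }t .
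\end{equation}
In particular, the product of this function with $f$ is integrable on $[0,T]\times\R^d$. Next, $\g+2+d/q'=2/r>0$, so H\"older's inequality gives
\begin{equation}\label{eq:near}
\sup_v\int_{|z|\le1}|z|^{\g+2}f(t,v-z)\dd z\le CN(t).
\end{equation}
Hence $\cA[f(t)]$ is locally bounded for almost every $t$.

Let $\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. Then $|\nabla^j\chi_R|\le C\la v^{-j}$ for $j=1,2$.

\begin{lem}\label{lem:mom}
For every $\nu\ge0$, $m_\nu(f(t))\le m_\nu(\fin)\exp\big(C\int_0^t(\rin+\Ein+N)\dd\tau\big)$.
\end{lem}

\begin{proof}
For $0<\e\le1$, the function $\psi=\la v^\nu\la{\e v}^{-\nu}$ is bounded, and $|\nabla^j\psi|\le C\la v^{-j}\psi$ for $j=1,2$, uniformly in $\e$. Testing with $\chi_R\psi$ and using \eqref{eq:coef}, we see that \eqref{eq:weak} holds for $\psi$. Write $z=v-v_*$. Since $b$ is odd,
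\[
\int f\,\cL\psi=\iint ff_*\Big[a(z):\nabla^2\psi(v)+b(z)\cdot\big(\nabla\psi(v)-\nabla\psi(v_*)\big)\Big]\dd v\dd v_* .
\]
For $|z|\le1$ the bracket is at most $C|z|^{\g+2}\psi(v)$. For $|z|>1$ it is at most $C(\la{v_*}^2\psi+\la v^2\psi_*)$, because $|z|^\g\le1$ and $|z|\le\la v\la{v_*}$. By \eqref{eq:near}, $\int f\cL\psi\le C(\rin+\Ein+N)\int f\psi$. We apply Gr\"onwall's lemma and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
We have $\phi^2\le C_n(f+f^2)$ and $|\nabla\phi|\le C_n(|\nabla f|+|\nabla\sqrt f|)$, with $C_n$ depending on $n$. So $Y$ is bounded and $D$ is integrable.

For almost every $t$ and every $h\in W^{2,1}_{\rm loc}\cap L^2$, two integrations by parts give
\begin{equation}\label{eq:ibp}
\int\chi_R\big(\cA[f]:\nabla^2h+\cc[f]h\big)=\int h\,\cL\chi_R ,
\end{equation}
and the same holds with any test function in place of $\chi_R$. To justify this, mollify the coefficients and use that $\cA[f]\in L^\infty_{\rm loc}$ and $\bb[f],\cc[f]\in L^2_{\rm loc}$. Taking $h=f$ and comparing with \eqref{eq:weak}, we obtain $\partial_tf=\cA[f]:\nabla^2f+\cc[f]f$. By \eqref{eq:coef}, this function lies in $L^1([0,T];L^1_{\rm loc})$.

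Now let $\eta\in C^2$ satisfy $\eta(0)=\eta'(0)=0$ and $0\le\eta''\in C_c(0,\infty)$. The function $h=\eta(f)$ satisfies $0\le h\le\|\eta'\|_\infty f$, it is admissible in \eqref{eq:ibp}, and the chain rule gives
\[
\partial_th+\eta''(f)\,\cA[f]\nabla f\cdot\nabla f=\big(\cA[f]:\nabla^2h+\cc[f]h\big)+\cc[f]\big(f\eta'(f)-\eta(f)\big).
\]
We integrate against $\chi_R$, apply \eqref{eq:ibp}, and integrate in time. By \eqref{eq:coef} and dominated convergence, the term containing $\cL\chi_R$ tends to zero as $R\to\infty$. What remains is
\begin{equation}\label{eq:ren}
\int\eta(f(t))+\int_0^t\!\!\int\eta''(f)\,\cA[f]\nabla f\cdot\nabla f=\int\eta(\fin)+\int_0^t\!\!\int\cc[f]\big(f\eta'(f)-\eta(f)\big).
\end{equation}

Since $\eta(x)=\int_0^x(x-y)\eta''(y)\dd y$ and $x\eta'(x)-\eta(x)=\int_0^xy\,\eta''(y)\dd y$, all four terms increase with $\eta''$. The function $\beta''\ge0$ is continuous on $(0,\infty)$ except possibly at one point, and $\nabla f=0$ almost everywhere on each level set of $f$. By monotone convergence, \eqref{eq:ren} therefore holds with $\eta=\beta$. Finally,
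\[
x\beta'-\beta=(p-1)\Phi^2,\qquad\beta''=\frac{2(p-1)\Phi\Phi'}x\ge\frac4{p'}(\Phi')^2,
\]
because $x\Phi'\le\frac p2\Phi$. The last term of \eqref{eq:ren} is thus $\int_0^t\cR$. If $\cR$ is integrable, the identity shows that $Y$ is absolutely continuous, and Lemma \ref{lem:coer} gives \eqref{eq:energy}.
\end{proof}

\end{document}
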